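\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\scon}{\mathcal S}
\newcommand{\pcon}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the 6-flow theorem\\
    for signed series-parallel graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser and Rollov\'a proved Bouchet's 6-flow conjecture for signed
  series-parallel graphs. We give a short, self-contained proof of
  their theorem. It is a direct induction on series and parallel
  connections, driven by the fact that each of the numbers $1,\dots,5$
  is the sum or the difference of two distinct elements of
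  $\{1,2,3\}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{signed graph} is a graph in which every edge carries one of
the signs $+$ and $-$, which we identify with $+1$ and $-1$. To
\emph{orient} it, one directs both halves of every edge, so that the
halves of a positive edge point the same way along the edge and those
of a negative edge point in opposite ways.

Given an orientation and an integer-valued function $\varphi$ on the
edges, let $\partial\varphi(v)$ be the sum of the values on the
half-edges leaving the vertex $v$, minus the sum of the values on
those entering $v$. We call $\varphi$ a \emph{flow} if
$\partial\varphi$ is identically zero, and a \emph{nowhere-zero
  $k$-flow} if, moreover, $0<|\varphi(e)|<k$ for all edges $e$.
Reversing an edge and negating its value does not change
$\partial\varphi$, so the choice of orientation is immaterial. A
signed graph is \emph{flow-admissible} if it has a nowhere-zero
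$k$-flow for some $k$.

The signed counterpart of Tutte's 5-flow conjecture~\cite{T54} was
proposed by Bouchet~\cite{Bou}:
\begin{conjecture}[Bouchet]\label{conj:bouchet}
  If a signed graph is flow-admissible, then it admits a nowhere-zero
  $6$-flow.
\end{conjecture}
The statement is known with $6$ replaced by $11$ (DeVos et
al.~\cite{DLLLZZ}), and recent preprints lower this to $9$ (Han et
al.~\cite{HLLZ}) and to $8$ (Echeverr\'{\i}a and
Henderschedt~\cite{EH}). The conjectured bound has been reached for
special classes, such as cyclically 5-edge-connected cubic
graphs~\cite{Nurse}. Our subject is the following result of Kaiser and
Rollov\'a~\cite{KR}, in which $6$ cannot be lowered, as examples of
Schubert and Steffen~\cite{SS} show.
\begin{theorem}[Kaiser and Rollov\'a]\label{t:main}
  If a signed series-parallel graph is flow-admissible, then it admits
  a nowhere-zero $6$-flow.
\end{theorem}

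The proof in~\cite{KR} is the only one we know of. It reduces a
minimal counterexample to a normal form, finds in it a subgraph called
a necklace, treats necklaces by means of a table of twenty cases, and
replaces the necklace by a simpler graph. Much of the work goes into
checking, with Bouchet's characterisation by signed circuits, that the
modified graphs are still flow-admissible.

The proof below never modifies the graph. We single out one set of
pairs of terminal values that behaves well under both series and
parallel connections, and use it to construct partial flows in
\emph{all} signed series-parallel graphs, flow-admissible or not. This
removes the need for the reductions, the necklaces, the table and the
signed circuits. No outside result is used.

Several ideas come from earlier work. We take from~\cite{KR} the
notion of a pseudoflow and the observation that the two ends of a
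minimal counterexample of series type are unbalanced; our
Lemma~\ref{l:pseudo} is modelled on the lemmas on strings and
necklaces in that paper. Moving the terminals, as in
Lemma~\ref{l:split}, is a standard device (see~\cite{Epp}). So is
induction with prescribed behaviour at the terminals, which Lu et
al.~\cite{LLMZ} applied to signed circuit covers. After three
preparatory sections, we prove Theorem~\ref{t:main} in
Section~\ref{sec:proof}.

%.....................................................................

\section{Preliminaries}

All graphs are finite and signed, and parallel edges are allowed. A
\emph{two-terminal graph} has two distinct specified vertices, its
\emph{source} $s$ and its \emph{target} $t$. Let $G_1$ and $G_2$ be
disjoint two-terminal graphs. Gluing the target of $G_1$ to the source
of $G_2$ gives their \emph{series connection} $\scon(G_1,G_2)$, whose
source is that of $G_1$ and whose target is that of $G_2$. Gluing
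source to source and target to target gives their \emph{parallel
  connection} $\pcon(G_1,G_2)$, with the two glued vertices as
terminals. Both operations are associative, so we may write them with
more than two arguments.

As in~\cite{KR}, the \emph{series-parallel graphs} are the
two-terminal graphs built from single edges by these operations. Such
a graph is a single edge, or of \emph{series type}, or of
\emph{parallel type}, according to the last operation used.
Interchanging the terminals of a series-parallel graph $G$ gives a
series-parallel graph, denoted by $\overline G$.

We say that an integer-valued function $\varphi$ on the edges of a
two-terminal graph has \emph{boundary} $(a,b)$ if
$\partial\varphi(s)=a$, $\partial\varphi(t)=-b$, and $\partial\varphi$
vanishes at all other vertices. Thus the flows are the functions with
boundary $(0,0)$. The definitions give the following rules.

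\begin{observation}\label{obs:boundary}
  On a single edge of sign $\eps$, oriented away from $s$, the value
  $c$ has boundary $(c,\eps c)$. A function on $\scon(G_1,G_2)$ has
  boundary $(a,b)$ exactly when its two restrictions have boundaries
  $(a,c)$ and $(c,b)$ for some $c$. A function on $\pcon(G_1,G_2)$ has
  boundary $(a,b)$ exactly when its two restrictions have boundaries
  that add up to $(a,b)$.
\end{observation}

%.....................................................................

\section{Pure and mixed graphs}
\label{sec:pure}

The sign of a path is the product of the signs of its edges. A
series-parallel graph is \emph{pure of sign $\eps$} if all its paths
from $s$ to $t$ have sign $\eps$, and \emph{mixed} if both signs
occur. (The mixed graphs are the unbalanced ones in the usual
terminology, but we shall not need this.) A path from $s$ to $t$
traverses both parts of a series connection and stays within one part
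of a parallel connection. Hence:

\begin{observation}\label{obs:pure}
  The graph $\scon(G_1,G_2)$ is pure if and only if $G_1$ and $G_2$
  are pure, and then its sign is the product of theirs. The graph
  $\pcon(G_1,G_2)$ is pure of sign $\eps$ if and only if both $G_1$
  and $G_2$ are pure of sign $\eps$.
\end{observation}

\begin{lemma}\label{l:conserve}
  If a function on a pure graph of sign $\eps$ has boundary $(a,b)$,
  then $b=\eps a$.
\end{lemma}
\begin{proof}
  This is true for a single edge, and by
  Observations~\ref{obs:boundary} and~\ref{obs:pure} it is preserved
  by both connections.
\end{proof}

\begin{lemma}\label{l:split}
  Let $G$ be a series-parallel graph of parallel type. For a suitable
  choice of its terminals, one of the following holds:
  \begin{enumerate}[\quad(i)]
  \item $G=\pcon(A,B)$, where $A$ and $B$ are pure,
  \item $G=\pcon(A_1,A_2,B)$, where $A_1$ and $A_2$ are pure of
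    opposite signs and $B$ is mixed.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that (i) fails for every choice of terminals. Then $G$ can
  be written as $\pcon(A,B)$ with $A$ and $B$ series-parallel and $A$
  mixed. Among all such expressions, with any terminals, take one in
  which $A$ has the fewest edges. Being mixed, $A$ is not a single
  edge, so it is a connection of series-parallel graphs $A_1$ and
  $A_2$. If $A=\pcon(A_1,A_2)$, then $G$ can be written as
  \begin{equation}\label{eq:regroup}
    \pcon(A_1,\pcon(A_2,B)) \quad\text{and as}\quad
    \pcon(A_2,\pcon(A_1,B)).
  \end{equation}
  If $A=\scon(A_1,A_2)$, then by moving a terminal to the common
  vertex of $A_1$ and $A_2$, we can write $G$ as
  \begin{equation*}
    \pcon(A_1,\scon(B,\overline{A_2})) \quad\text{and as}\quad
    \pcon(A_2,\scon(\overline{A_1},B)).
  \end{equation*}
  In either case, the choice of $A$ forces $A_1$ and $A_2$ to be
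  pure. Since $A$ is mixed, Observation~\ref{obs:pure} shows that
  $A=\pcon(A_1,A_2)$ and that $A_1$ and $A_2$ have opposite signs. If
  $B$ were pure, it would share its sign with $A_1$ or $A_2$, and one
  of the expressions in~\eqref{eq:regroup} would satisfy (i). So $B$
  is mixed and (ii) holds.
\end{proof}

%.....................................................................

\section{Pseudoflows}
\label{sec:pseudo}

Put $K=\{\pm1,\dots,\pm5\}$ and $T=\{\pm1,\pm2,\pm3\}$. The identities
\begin{equation*}
  1=2-1,\qquad 2=3-1,\qquad 3=2+1,\qquad 4=3+1,\qquad 5=3+2
\end{equation*}
show that
\begin{equation}\label{eq:sum}
  \text{each element of $K$ equals $p+q$ for some $p,q\in T$ with
    $|p|\neq|q|$.}
\end{equation}

A \emph{pseudoflow} in a series-parallel graph $G$ is a function
$\varphi\colon E(G)\to K$ such that $\partial\varphi$ vanishes at all
non-terminal vertices. Let $F(G)\subseteq\ZZ^2$ be the set of
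boundaries of the pseudoflows in $G$. Then $G$ has a nowhere-zero
6-flow if and only if $(0,0)\in F(G)$. By
Observation~\ref{obs:boundary},
\begin{equation}\label{eq:rules}
  F(\scon(G_1,G_2))=F(G_1)\circ F(G_2),\qquad
  F(\pcon(G_1,G_2))=F(G_1)+F(G_2).
\end{equation}
Here $X+Y$ is the set of sums of an element of $X$ and an element of
$Y$, and $X\circ Y$ is the set of pairs $(a,b)$ such that $(a,c)\in X$
and $(c,b)\in Y$ for some $c$. The operation $\circ$ is associative,
and we write $X^k$ for its powers.

Parallel connections are easier to handle in the coordinates
\begin{equation*}
  [x,y]=(x+y,\,x-y),
\end{equation*}
which also add componentwise. (This pair is the boundary of a positive
and a negative edge in parallel, carrying $x$ and $y$.) We use four
sets:
\begin{align*}
  L^+&=\{[x,0]: x\in K\}, & Q&=\{[x,y]: x,y\in T\},\\
  L^-&=\{[0,y]: y\in K\}, & U&=\{[x,y]: x,y\in T,\ |x|\neq|y|\}.
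\end{align*}
In the original coordinates, $L^\eps=\{(c,\eps c):c\in K\}$, and
\begin{equation}\label{eq:U}
  (a,b)\in U \iff \text{$\{|a|,|b|\}$ is one of $\{1,3\}$, $\{2,4\}$,
    $\{1,5\}$.}
\end{equation}

\begin{lemma}\label{l:sets}
  For any signs $\eps$ and $\delta$, the following hold:
  \begin{enumerate}[\quad(i)]
  \item $L^\eps\circ L^\delta=L^{\eps\delta}$ and
    $L^\eps\circ U=U\circ L^\eps=U$,
  \item $U^2\supseteq L^+\cup L^-$,
  \item $L^\eps+L^\eps\supseteq L^\eps$,
  \item each of $L^++L^-$, $L^\eps+U$ and $U+U$ contains $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) is immediate from the descriptions in the original
  coordinates. By~\eqref{eq:U}, for each $a\in K$ there is a $c$ with
  $(a,c)\in U$, and then $(c,\pm a)\in U$ as well; this gives
  (ii). Part (iii) follows from~\eqref{eq:sum}.

  To prove (iv), let $x,y\in T$. First,
  $[x,y]=[x,0]+[0,y]\in L^++L^-$. Next, choose $x'\in T$ of the same
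  sign as $x$, with $|x'|$ different from $|x|$ and $|y|$. Then
  \begin{equation*}
    [x,y]=[x-x',0]+[x',y]\in L^++U,
  \end{equation*}
  and exchanging the roles of $x$ and $y$ deals with $L^-+U$. Finally,
  write $x=p+q$ and $y=p'+q'$ as in~\eqref{eq:sum}. If $|p|=|p'|$ or
  $|q|=|q'|$, interchange $p'$ and $q'$. Since $|p|\neq|q|$ and
  $|p'|\neq|q'|$, we now have $|p|\neq|p'|$ and $|q|\neq|q'|$, so
  $[x,y]=[p,p']+[q,q']\in U+U$.
\end{proof}

\begin{lemma}\label{l:pseudo}
  Let $G$ be a series-parallel graph.
  \begin{enumerate}[\quad(a)]
  \item If $G$ is pure of sign $\eps$, then $F(G)$ contains $L^\eps$.
  \item If $G$ is mixed, then $F(G)$ contains $U$ or $U^2$.
  \item If $G$ is mixed and of parallel type, then $F(G)$ contains
    $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the number of edges, applying~\eqref{eq:rules}
  and Observation~\ref{obs:pure} throughout. A single edge of sign
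  $\eps$ has $F(G)=L^\eps$. Let $G$ be a connection of $G_1$ and
  $G_2$. If $G$ is pure, then (a) follows from Lemma~\ref{l:sets}(i)
  or (iii), so assume that $G$ is mixed.

  Suppose that $G=\scon(G_1,G_2)$. At least one $G_i$ is mixed. If the
  other is pure, (b) follows from Lemma~\ref{l:sets}(i). If both are
  mixed, then $F(G)$ contains $U^2$, $U^3$ or $U^4$. As
  $U^2\supseteq L^+$, we have $U^3\supseteq U$ and $U^4\supseteq U^2$,
  and (b) follows again.

  Suppose that $G=\pcon(G_1,G_2)$. If $G_1$ and $G_2$ are pure, then
  their signs are opposite and $F(G)\supseteq L^++L^-$. Otherwise we
  may assume that $G_1$ is mixed. By induction and
  Lemma~\ref{l:sets}(ii), $F(G_1)$ contains $U$ or $L^+\cup L^-$,
  while $F(G_2)$ contains $U$, $L^+$ or $L^-$. In every case, $F(G)$
  contains one of the sums in Lemma~\ref{l:sets}(iv). This proves (c),
  and also (b) because $Q\supseteq U$.
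\end{proof}

%.....................................................................

\section{Proof of Theorem~\ref{t:main}}
\label{sec:proof}

Suppose that the theorem fails. Take a counterexample $G$ with as few
edges as possible, and a flow $\varphi$ on $G$ that is nonzero on
every edge. Clearly, $G$ is not a single edge. Note that
\begin{equation}\label{eq:minimal}
  \parbox{0.8\textwidth}{if $G$ is a connection of two series-parallel
    graphs, then $\varphi$ does not restrict to a flow on either of
    them.}
\end{equation}
Indeed, it would then restrict to a flow on both. By minimality, both
would have nowhere-zero 6-flows, and hence so would $G$. We obtain a
contradiction by showing that $(0,0)\in F(G)$.

\medskip
\textbf{Case A:} $G$ is of series type.

Write $G=\scon(G_1,\dots,G_n)$, where $n\geq2$ and each $G_i$ is a
single edge or of parallel type. The restriction of $\varphi$ to $G_1$
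has boundary $(0,b)$, and $b\neq0$ by~\eqref{eq:minimal}. By
Lemma~\ref{l:conserve}, $G_1$ is mixed, and therefore of parallel
type. The same is true of $G_n$ by symmetry. By
Lemma~\ref{l:pseudo}(c),
\begin{equation*}
  (0,2)=[1,-1]\in F(G_1),\qquad
  (c,0)=[c/2,c/2]\in F(G_n)\quad\text{for $c\in\{2,-2,4\}$.}
\end{equation*}
If $n=2$, we take $c=2$ and are done. If $n>2$, then by
Lemmas~\ref{l:pseudo} and~\ref{l:sets}(ii), the set
$F(\scon(G_2,\dots,G_{n-1}))$ contains $L^+$, $L^-$ or $U$. It thus
contains $(2,c)$ for some $c\in\{2,-2,4\}$, and composing $(0,2)$,
$(2,c)$ and $(c,0)$ gives $(0,0)\in F(G)$.

\medskip
\textbf{Case B:} $G$ is of parallel type.

Apply Lemma~\ref{l:split}. Suppose first that $G=\pcon(A,B)$, where
$A$ and $B$ are pure of signs $\eps$ and $\delta$. The restrictions of
$\varphi$ to $A$ and $B$ have boundaries $(a,b)$ and $(-a,-b)$, which
are nonzero by~\eqref{eq:minimal}. Lemma~\ref{l:conserve} gives
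$\eps a=b=\delta a$, so $a\neq0$ and $\eps=\delta$. By
Lemma~\ref{l:pseudo}(a), we have $(1,\eps)\in F(A)$ and
$(-1,-\eps)\in F(B)$, and hence $(0,0)\in F(G)$.

It remains to consider $G=\pcon(A_1,A_2,B)$, where $B$ is mixed and,
say, $A_1$ is pure of sign $+$ and $A_2$ is pure of sign $-$. The set
$U$ contains $(3,1)=[2,1]$. It also contains $(5,1)$ and $(1,3)$, so
$U^2$ contains $(5,3)=[4,1]$. By Lemma~\ref{l:pseudo}(b), we therefore
have $[x,1]\in F(B)$ for some $x\in\{2,4\}$. By
Lemma~\ref{l:pseudo}(a), $[-x,0]\in F(A_1)$ and $[0,-1]\in F(A_2)$.
These three pairs add up to $(0,0)$, and the theorem is proved. \qed

%.....................................................................

\end{document}
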